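# When is pseudolikelihood optimal for tensor Gibbs measures?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of several parameters from one sample of a Gibbs measure with tensor interactions and bounded row sums. We ask whether ill-conditioning of the pseudolikelihood means that the parameters cannot be estimated. For dense tensors of any order and sign, with any number of parameters, the answer at rate $\sqrt N$ is yes. Pseudolikelihood is $\sqrt N$-consistent under an explicit nondegeneracy condition, and no estimator is $\sqrt N$-consistent on a set of positive measure where that condition fails. For general cubic tensors the answer is no. We give two nonnegative, asymptotically regular, mean-field tensors for which, on an open set of parameters, maximum likelihood is $\sqrt N$-consistent while the pseudolikelihood estimator escapes to infinity. Assuming one-way functions exist, this failure cannot be repaired in polynomial time: there are one-parameter cubic models in which maximum likelihood has error $N^{-1/2+\varepsilon}$ and no efficient estimator beats guessing. No such gap occurs when the sufficient statistic is quadratic.

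## 1. Introduction and Main Results

This paper concerns Gibbs measures whose sufficient statistics are multilinear forms, observed through a single configuration. Ising models, spin models on hypergraphs and exponential random graph models (ERGMs) are all of this type. Their normalizing constants are usually intractable, so the standard estimator is Besag's maximum pseudolikelihood estimator (MPLE) [Bes75]. It uses only the conditional law of each spin given the others. We ask what is lost by this restriction.

Chatterjee [Cha07] proved $\sqrt N$-consistency of the MPLE for one parameter and raised the multiparameter problem. Further one-parameter rates appear in [BM18]. Ghosal and Mukherjee [GM20] treated temperature and field jointly, and showed that no consistent estimator exists on dense Erdős–Rényi graphs. Sufficient conditions were then found for spin glasses [CSW24] and Potts models [MMK26]. Upper bounds with more parameters appear in [DDP19, DDDK21], limit laws in [Deb25], and local minimax results for the temperature in [MBCB26].

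Mukherjee, Sen and Wu [MSW26] studied one cubic tensor together with a field. They gave conditions for joint consistency, and found regimes where the pseudolikelihood is ill-conditioned and estimation might be impossible. Among their open problems are a model with linear, quadratic and cubic terms, and tensors of higher order.

The impossibility results in these works concern special models or high temperature, and they are consistent with pseudolikelihood being optimal. This suggests a general principle: a parameter that the local conditional laws cannot identify cannot be estimated at all. We prove this principle for dense tensors and disprove it in general.

### 1.1 Our Contributions

Theorem 1.5 characterizes $\sqrt N$-estimability for dense tensors, up to a null set of parameters. It allows any order, any signs, any temperature and any number of parameters. In particular it settles the three-parameter and higher-order problems of [MSW26, Section 1.4] for dense tensors.

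Theorem 1.6 shows that density cannot be replaced by the mean-field, regularity and connectivity conditions of [MSW26]. For two tensors counting additive triples, the maximum likelihood estimator (MLE) converges at rate $N^{-1/2}$ while the MPLE diverges. To our knowledge, this is the first such separation on an open set of parameters.

Theorem 1.7 shows that, for general cubic models, the gap is computational. Theorem 1.8 shows that order three is the first order of the sufficient statistic at which this one-parameter gap can occur.

Three earlier results are related. Koehler, Heckett and Risteski [KHR23] relate the efficiency of score matching and pseudolikelihood to functional inequalities, for many independent samples. Montanari [Mon15] proves hardness of estimation when only the sufficient statistics are retained, whereas our estimators see the whole sample. Risteski and Vuong [RV26] prove cryptographic hardness of learning to sample from bounded-width Ising models, in a setting where parameter learning is easy.

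### 1.2 Definitions and Main Results

Let $\mu$ be a nondegenerate probability measure on $[-1,1]$. Put $\Lambda(\lambda)=\log\int e^{\lambda z}d\mu(z)$, and let $I$ be the Legendre transform of $\Lambda$.

**Definition 1.1.** A *statistic of order at most $p$* is a polynomial
$$H(x)=\sum_{q=1}^p\langle A^{(q)},x^{\otimes q}\rangle,$$
where each $A^{(q)}$ is a real symmetric $q$-tensor on $[N]$ that vanishes on diagonals. Given such statistics $H_0,H_1,\dots,H_k$, write $H=(H_1,\dots,H_k)$ and set
$$\frac{dP_\theta}{d\mu^{\otimes N}}(x)=\exp\big(H_0(x)+\theta\cdot H(x)-\psi_N(\theta)\big),\qquad \theta\in\mathbb R^k. \tag{1.1}$$

The statistics are known, and $k$ and $p$ are fixed. The following assumption is in force throughout.

**Assumption 1.2 (bounded row sums).** There is a constant $\gamma$ such that the tensors $A_a^{(q)}$ of $H_a$ satisfy
$$\max_i\sum_{q}\sum_{i_2,\dots,i_q}\big|A_a^{(q)}(i,i_2,\dots,i_q)\big|\le\gamma,\qquad 0\le a\le k.$$

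Given the other spins, $X_i$ has the law $\mu$ tilted by $\lambda_i(\theta)=\partial_iH_0(X)+\theta\cdot\partial_iH(X)$. The MPLE $\hat\theta_{\rm PL}$ is the maximizer of
$$L(\theta)=\sum_i\big(X_i\lambda_i(\theta)-\Lambda(\lambda_i(\theta))\big).$$
We write $\hat\theta_{\rm ML}$ for the MLE. If a unique maximizer does not exist, the error of the estimator is taken to be infinite. The conditioning of $L$ is governed by
$$J(x)=\sum_i\partial_iH(x)\,\partial_iH(x)^{\top}.$$
In the model of [MSW26], $N^{-2}\det J$ is their statistic $T_N$.

For a kernel $W$ on $[0,1]^q$, let $\|W\|_\square=\sup|\int W(u)f_1(u_1)\cdots f_q(u_q)\,du|$, the supremum being over $|f_j|\le1$. We identify vectors and tensors with step functions, and write $x^N$ for the step function of $x$.

**Assumption 1.3 (dense limit).** There are bounded symmetric kernels $W_{a,q}$ with $\|N^{q-1}A_a^{(q)}-W_{a,q}\|_\square\to0$ for all $a$ and $q$.

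For a bounded function $m$ on $[0,1]$, define
$$\mathsf H_a(m)=\sum_q\int W_{a,q}(u)\prod_{j=1}^qm(u_j)\,du,$$
$$\nabla\mathsf H_a(m)(u_1)=\sum_qq\int W_{a,q}(u)\prod_{j=2}^qm(u_j)\,du_2\cdots du_q.$$
Write $\mathsf H=(\mathsf H_1,\dots,\mathsf H_k)$, and let $\mathcal O(\theta)$ be the set of maximizers in
$$\psi(\theta)=\max_{|m|\le1}\Big\{\mathsf H_0(m)+\theta\cdot\mathsf H(m)-\int_0^1I(m(u))\,du\Big\}. \tag{1.2}$$

**Definition 1.4.** A parameter $\theta$ is *regular* if $\nabla\mathsf H_1(m),\dots,\nabla\mathsf H_k(m)$ are linearly independent in $L^2[0,1]$ for every $m\in\mathcal O(\theta)$. The set of all other parameters is denoted by $\mathcal D$.

**Theorem 1.5.** *Suppose that Assumption 1.3 holds.*

*(i) If $\theta$ is regular, then $|\hat\theta_{\rm PL}-\theta|=O_p(N^{-1/2})$ under $P_\theta$.*

*(ii) For every sequence of estimators $\tilde\theta$, every ball $B$ and every $M<\infty$,*
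$$\int_{\mathcal D\cap B}P_\theta\big(|\tilde\theta-\theta|\le MN^{-1/2}\big)\,d\theta\to0 .$$

By Fatou's lemma, no estimator is $\sqrt N$-consistent on a subset of $\mathcal D$ of positive measure. So wherever some estimator is $\sqrt N$-consistent, the MPLE is too, apart from a null set. A null set must be allowed, since a constant estimator is exact at one point.

### 1.3 Beyond Dense Tensors

In Theorems 1.6 and 1.7, $\mu$ is uniform on $\{-1,1\}$.

Let $K=2^d$ and $N=K^2$. Label each site $i$ by an element $u_i\in\mathbb F_2^d$, using each label $K$ times. With $\mathbf e_l$ the standard basis, define probability vectors on $\mathbb F_2^d$ by
$$\varphi_1=2^{-d}\delta_0+\sum_{l=1}^d2^{-l-1}(\delta_0+\delta_{\mathbf e_l}),\qquad \varphi_2=\varphi_1*\varphi_1 .$$
Take $H_0=0$ and
$$H_a(x)=N^{-3/2}\sum_{i,j,l\text{ distinct}}\varphi_a(u_i+u_j+u_l)\,x_ix_jx_l,\qquad a=1,2. \tag{1.3}$$

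Both tensors are nonnegative. For $i\neq j$ their codegrees $\sum_lA_{ijl}$ equal $N^{-1}(1+O(N^{-1/2}))$, as for the complete tensor. Hence each satisfies the mean-field, regularity, nondegeneracy and spectral gap conditions of [MSW26, Theorem 1.13]. Put
$$t_*=-\frac{\theta_1}{2\theta_2},\qquad f_*=-\frac{\theta_1^2}{4\theta_2},\qquad U=\{\theta:\ \theta_2<0,\ \tfrac12<t_*<1,\ f_*>1\}.$$
The set $U$ is open and contains $(6,-4)$.

**Theorem 1.6.** *Let $X\sim P_\theta$ in the model (1.3), with $\theta\in U$.*

*(i) We have $|\hat\theta_{\rm ML}-\theta|=O_p(N^{-1/2})$. An explicit function of $H_1(X)$ and $H_2(X)$ attains the same rate.*

*(ii) Let $\omega_N\to\infty$. With probability tending to one, $L$ has no stationary point of norm at most $N^{1/4}/\omega_N$.*

The mechanism is as follows. The sample condenses on one character of $\mathbb F_2^d$. The local fields reveal the coupling strength of that character, which gives one equation for $\theta$. The fact that this character was selected from $\sqrt N$ competitors gives a second equation, and pseudolikelihood does not see it.

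In this example an efficient estimator recovers the missing information. In general none can.

**Theorem 1.7.** *Assume that there are one-way functions secure against polynomial-size circuits, and fix $\varepsilon\in(0,1/2)$. There is a randomized algorithm, running in time polynomial in $N$, that outputs statistics $H_0,H_1$ of order at most three. They satisfy Assumption 1.2 with an absolute constant $\gamma$ for large $N$, and the model (1.1) with $k=1$ has the following properties.*

*(i) In probability over $(H_0,H_1)$,*
$$\sup_{\theta\in[0,1]}P_\theta\big(|\hat\theta_{\rm ML}-\theta|>N^{-1/2+\varepsilon}\big)\to0.$$

*(ii) Let $\theta$ be uniform on $[0,1]$, independent of $(H_0,H_1)$, and let $X\sim P_\theta$. For every estimator $\tilde\theta(H_0,H_1,X)$ computed by polynomial-size circuits and every $\eta>0$,*
$$\mathbb P(|\tilde\theta-\theta|\le\eta)\le2\eta+o(1).$$

For $\eta\le1/2$, the constant guess $1/2$ already achieves $2\eta$. The next result shows that $H_1$ could not have been quadratic once $\varepsilon<1/8$.

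**Theorem 1.8.** *Let $k=1$, let $H_1$ have order at most two, and let $H_0$ have any fixed order. Let $\theta$ be uniform on $[0,1]$ and $X\sim P_\theta$. If some estimator has error $O_p(\delta_N)$, where $N^{3/2}\delta_N^4\to0$, then*
$$|\hat\theta_{\rm PL}-\theta|=O_p(N^{3/2}\delta_N^4).$$
*In particular, the MPLE is $\sqrt N$-consistent whenever some estimator is.*

### 1.4 Future Scope

Theorem 1.5 does not address rates slower than $\sqrt N$. It also does not cover ERGM or arithmetic progression tensors, which are not dense in the sense of Assumption 1.3. We do not know whether the divergence in Theorem 1.6 can occur on an open set with exactly one homogeneous statistic of each of the orders one, two and three. Finally, it would be interesting to remove the $\varepsilon$ from Theorem 1.7.

### 1.5 Structure of the Paper

Section 2 applies Theorem 1.5 to random hypergraphs. Section 3 contains two general estimates. Sections 4 and 5 prove Theorems 1.5 and 1.6, and Section 6 proves Theorems 1.7 and 1.8. Constants $c,C>0$ do not depend on $N$ and may change from line to line.

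## 2. Applications

Let $W:[0,1]^2\to[0,1]$ and $g:[0,1]^3\to[0,1]$ be symmetric and Riemann integrable. Independently, include each pair $\{i,j\}$ with probability $W(i/N,j/N)$ and each triple $\{i,j,l\}$ with probability $g(i/N,j/N,l/N)$. Let $B$ be the adjacency matrix divided by $N$, and $A$ the adjacency tensor divided by $N^2$. Consider the Hamiltonian
$$h\sum_ix_i+\beta_2\langle B,x^{\otimes2}\rangle+\beta_3\langle A,x^{\otimes3}\rangle. \tag{2.1}$$

Assumption 1.2 holds deterministically. Assumption 1.3 holds almost surely, by Hoeffding's inequality and a union bound over sign vectors. We condition on such a realization, and write
$$Wm=\int W(\cdot,v)m(v)\,dv,\qquad g[m]=\iint g(\cdot,v,w)m(v)m(w)\,dv\,dw.$$

### 2.1 The Three-Parameter Model

**Corollary 2.1.** *In the model (2.1), the MPLE is $\sqrt N$-consistent wherever $1$, $Wm$ and $g[m]$ are linearly independent for all maximizers $m$. No estimator is $\sqrt N$-consistent on a set of positive measure where this fails. In particular:*

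*(a) If $1$, $W1$ and $g[1]$ are linearly independent and $\Lambda'(h)\ne0$, then the MPLE is $\sqrt N$-consistent for all sufficiently small $\beta_2,\beta_3$.*

*(b) If $W$ and $g$ are block kernels for a common partition of $[0,1]$ into two intervals, then no estimator is $\sqrt N$-consistent on any set of positive measure.*

*Proof.* The criterion is Theorem 1.5. For (a), equation (4.1) below shows that the maximizers converge uniformly to $\Lambda'(h)$ as $(\beta_2,\beta_3)\to0$. For (b), the three functions lie in a two-dimensional space. ∎

### 2.2 The Two-Parameter Model

Fixing $\beta_2=0$ gives the hypergraph model of [MSW26]. For $\beta_3\neq0$, equation (4.1) shows that $g[m]$ is constant exactly when the maximizer $m$ is constant. So no estimator is $\sqrt N$-consistent on a set of positive measure where a constant maximizer exists. For this model, this is an almost-everywhere converse to the variational gap criterion of [MSW26, Theorem 1.11].

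## 3. Preliminaries

The first estimate is the standard conditional centering bound, which goes back to [Cha07].

**Lemma 3.1.** *Uniformly for $\theta$ in a compact set, $\lambda>0$ and $r\in(0,1]$,*
$$P_\theta\big(\lambda_{\min}(J(X))\ge\lambda,\ |\hat\theta_{\rm PL}-\theta|>r\big)\le\frac{CN}{\lambda^2r^2}.$$

*Proof.* The score is $S=\sum_i(x_i-\Lambda'(\lambda_i(\theta)))\,\partial_iH(x)$. Let $x^{(i)}$ be $x$ with its $i$-th coordinate set to zero. Assumption 1.2 gives $|\partial_iH_a|\le p\gamma$ and $\sum_j\sup|\partial_i\partial_jH_a|\le p^2\gamma$. Hence $|S(x)-S(x^{(i)})|\le C$.

The $i$-th summand of $S$ has conditional mean zero given the other spins. Therefore
$$\mathbb E|S|^2=\sum_i\mathbb E\Big[(X_i-\Lambda'(\lambda_i))\,\partial_iH(X)\cdot\big(S(X)-S(X^{(i)})\big)\Big]\le CN.$$

Within distance one of $\theta$ we have $-\nabla^2L\succeq cJ$. So if $\lambda_{\min}(J)\ge\lambda$, then $L$ is strictly concave and
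$$L(\theta+v)-L(\theta)\le r|S|-c\lambda r^2\qquad\text{for }|v|=r.$$
When $|S|<c\lambda r$, the maximizer exists and lies within $r$ of $\theta$. Chebyshev's inequality finishes the proof. ∎

The second estimate bounds the success probability of any estimator by the Shtarkov integral [Sht87].

**Lemma 3.2.** *Let $(Q_\tau)_{\tau\in[a,b]}$ be a one-parameter exponential family with bounded sufficient statistic $T$. For every estimator $\tilde\tau$ and every $r>0$,*
$$\int_a^bQ_\tau(|\tilde\tau-\tau|\le r)\,d\tau\le2r\Big(1+\int_a^b\sqrt{\operatorname{Var}_\tau T}\,d\tau\Big).$$

*Proof.* Let $q_\tau$ be the density. By Fubini's theorem, the left side is at most $2r\int\max_\tau q_\tau(x)$, integrated over $x$. Now use
$$\max_\tau q_\tau\le q_a+\int_a^b|T-\mathbb E_\tau T|\,q_\tau\,d\tau.\qquad∎$$

## 4. Proof of Theorem 1.5

Equip $\mathcal M=\{m\in L^2[0,1]:|m|\le1\}$ with the weak topology, in which it is compact and metrizable. Approximating the kernels in $L^2$ by finite sums of products shows two things. Each $\mathsf H_a$ is continuous on $\mathcal M$, and each $\nabla\mathsf H_a$ is continuous from $\mathcal M$ to $L^2$ with its norm topology.

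Hence the Gram matrix $\Gamma(m)$ of $\nabla\mathsf H_1(m),\dots,\nabla\mathsf H_k(m)$ is continuous on $\mathcal M$. The objective in (1.2) is upper semicontinuous, so each $\mathcal O(\theta)$ is nonempty and compact, and $\mathcal D$ is closed.

The next lemma is standard; compare [BDM23].

**Lemma 4.1.** *(a) We have $\psi_N/N\to\psi$, and $P_\theta(X^N\in V)\to1$ for every neighborhood $V$ of $\mathcal O(\theta)$.*

*(b) We have $\sup_x\|J(x)/N-\Gamma(x^N)\|\to0$.*

*(c) Every $m\in\mathcal O(\theta)$ satisfies*
$$m=\Lambda'\big(\nabla\mathsf H_0(m)+\theta\cdot\nabla\mathsf H(m)\big)\quad\text{a.e.} \tag{4.1}$$

*Proof.* (a) By Mogulskii's theorem [DZ98, Theorem 5.1.2], under $\mu^{\otimes N}$ the function $X^N$ obeys a large deviation principle on $\mathcal M$ with rate $\int I(m)$. Assumption 1.3 gives $H_a(x)/N-\mathsf H_a(x^N)\to0$ uniformly in $x$. Varadhan's lemma gives both claims.

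(b) By Assumption 1.3, the step function of $(\partial_iH_a(x))_i$ differs from $\nabla\mathsf H_a(x^N)$ by $o(1)$ in $L^1$, uniformly in $x$. Both functions are bounded, so the same holds in $L^2$.

(c) Let $w$ be the argument of $\Lambda'$ in (4.1). The function $m'=\Lambda'(w)$ is the unique maximizer of the concave functional $\Phi(\tilde m)=\int(w\tilde m-I(\tilde m))$. Replacing $m$ by $m+t(m'-m)$ raises the objective in (1.2) by at least $t(\Phi(m')-\Phi(m))-O(t^2)$. Hence $m=m'$. ∎

The key step adapts Smale's extension of Sard's theorem to Fredholm maps [Sma65].

**Lemma 4.2.** *For compact $\Theta\subset\mathbb R^k$, the set*
$$Y=\{\mathsf H(m):\ m\text{ solves (4.1) for some }\theta\in\Theta,\ \det\Gamma(m)=0\}$$
*is compact and has Lebesgue measure zero.*

*Proof.* Let $\Sigma$ be the set of solutions $(\theta,m)$ of (4.1) with $\theta\in\Theta$. We first show that $\Sigma$ is compact in $\mathbb R^k\times L^\infty$.

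From any sequence in $\Sigma$, extract a subsequence with $\theta_n\to\theta$ and $m_n\to m$ weakly. The right side of (4.1) then converges in $L^2$, so $m_n\to m$ in $L^2$ and $(\theta,m)\in\Sigma$. Since the kernels are bounded, each $\nabla\mathsf H_a$ is Lipschitz from $(\mathcal M,\|\cdot\|_2)$ to $L^\infty$. Using (4.1) again gives $m_n\to m$ in $L^\infty$. Thus $\Sigma$ is compact, and so is $Y$.

Next, the map
$$\mathcal F(\theta,m)=m-\Lambda'\big(\nabla\mathsf H_0(m)+\theta\cdot\nabla\mathsf H(m)\big)$$
is $C^\infty$ from $\mathbb R^k\times L^\infty$ to $L^\infty$. Its derivative in $m$ is $\mathrm{Id}-\mathcal K$, where $\mathcal K$ is an integral operator with bounded kernel. Such an operator is compact on $L^2$ and bounded from $L^2$ to $L^\infty$. So $\mathcal K^2$ is compact on $L^\infty$. It follows that $\mathrm{Id}-\mathcal K$ is Fredholm, and hence so is $D\mathcal F$.

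At a point of $\Sigma$, let $\Pi$ be a bounded projection onto the range of $D\mathcal F$. By the implicit function theorem, $\{\Pi\mathcal F=0\}$ is a finite-dimensional $C^\infty$ manifold near that point. Therefore $\Sigma$ is covered by finitely many smooth maps $z\mapsto(\theta(z),m(z))$ defined on open subsets of Euclidean spaces.

If $v\cdot\nabla\mathsf H(m(z))=0$ for some $v\neq0$, then the chain rule gives $v\cdot D_z\mathsf H(m(z))=0$. So every point of $Y$ is a critical value of one of the finitely many smooth maps $z\mapsto\mathsf H(m(z))\in\mathbb R^k$. Sard's theorem gives $|Y|=0$. ∎

**Proof of Theorem 1.5.** (i) If $\theta$ is regular, then $\Gamma\succeq2c\,\mathrm{Id}$ on a neighborhood of the compact set $\mathcal O(\theta)$. Lemma 4.1 gives $\lambda_{\min}(J(X))\ge cN$ with probability tending to one. Apply Lemma 3.1.

(ii) Put $E=\mathcal D\cap B$, and take $\Theta=\overline B$ in Lemma 4.2. Let $\zeta_N$ be the uniform density on the centered ball of radius $\rho=N^{-1/4}$, and set $\phi_N=(\psi_N/N)*\zeta_N$. The functions $\psi_N/N$ are uniformly Lipschitz, so the smooth convex functions $\phi_N$ converge to $\psi$.

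*Step 1: the smoothed Fisher information degenerates on $E$.* At almost every $\theta$, the convex function $\psi$ is differentiable. At such a point $\nabla\phi_N(\theta)\to\nabla\psi(\theta)$. Moreover $\nabla\psi(\theta)=\mathsf H(m)$ for every $m\in\mathcal O(\theta)$, because $\mathsf H(m)$ is a subgradient. Thus $\nabla\psi(\theta)\in Y$ for almost every $\theta\in E$.

Let $Y^\eta$ be the $\eta$-neighborhood of $Y$, and put $E_N=\{\theta\in E:\nabla\phi_N(\theta)\in Y^\eta\}$. Then $|E\setminus E_N|\to0$. The gradient of a smooth convex function is injective on the set where its Hessian is nonsingular. Changing variables gives
$$\int_{E_N}\det\nabla^2\phi_N\le|Y^\eta|.$$
By Lemma 4.2, $|Y^\eta|\to0$ as $\eta\downarrow0$. Hence $\ell_N:=\lambda_{\min}(\nabla^2\phi_N)$ tends to zero in measure on $E$.

*Step 2: no estimator succeeds.* Put $r=MN^{-1/2}$ and $s_N(\theta)=P_\theta(|\tilde\theta-\theta|\le r)$. Fix $\theta_0$, and let $v$ be a unit eigenvector of $\nabla^2\phi_N(\theta_0)$ with eigenvalue $\ell_N(\theta_0)$. The average of $\operatorname{Var}_\theta(v\cdot H)$ over the ball of radius $\rho$ about $\theta_0$ equals $N\ell_N(\theta_0)$.

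Slice this ball into segments parallel to $v$, and apply Lemma 3.2 to $v\cdot\tilde\theta$ on each segment. With the Cauchy–Schwarz inequality, this gives
$$(s_N*\zeta_N)(\theta_0)\le Cr/\rho+2M\sqrt{\ell_N(\theta_0)}.$$
Since $s_N\le1$ and $r/\rho\to0$, we obtain $\int_Es_N*\zeta_N\to0$. Finally,
$$\Big|\int_Es_N-\int_Es_N*\zeta_N\Big|\le\|1_E-1_E*\zeta_N\|_1\to0.\qquad∎$$

## 5. Proof of Theorem 1.6

### 5.1 Fourier Representation

For $s\in\mathbb F_2^d$, put $\chi_s(u)=(-1)^{s\cdot u}$ and $\hat\varphi(s)=\sum_u\varphi(u)\chi_s(u)$. Then
$$t_s:=\hat\varphi_1(s)=2^{-d}+\sum_l2^{-l}1_{\{s_l=0\}}$$
takes each of the values $1/K,2/K,\dots,1$ exactly once, and $\hat\varphi_2(s)=t_s^2$.

Let $m_u$ be the mean of the spins labeled $u$, and let $y_s=N^{-1}\sum_ix_i\chi_s(u_i)$. For any $\varphi:\mathbb F_2^d\to\mathbb R$, define $H_\varphi$ as in (1.3), and put $D_\varphi=\sum_u\varphi(u)m_u$. Fourier inversion, followed by removal of the terms with repeated indices, gives
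$$\tfrac13\partial_iH_\varphi=\sum_s\hat\varphi(s)y_s^2\chi_s(u_i)-\frac{N-2}{N^{3/2}}\varphi(u_i)-\frac2Nx_iD_\varphi, \tag{5.1}$$
$$H_\varphi=N\sum_s\hat\varphi(s)y_s^3-\Big(3-\frac2N\Big)D_\varphi. \tag{5.2}$$
Since $|D_\varphi|\le\|\varphi\|_1$, we have $\theta\cdot H=N\sum_sf_sy_s^3+O(1)$, where
$$f_s=\theta_1t_s+\theta_2t_s^2=f_*-|\theta_2|(t_s-t_*)^2.$$
For $\theta\in U$ we have $0\le f_s\le f_*$.

**Lemma 5.1.** *For $f>\log2$, the function $z\mapsto fz^3-I(z)$ has a unique maximizer $\alpha=\alpha(f)$ on $[-1,1]$. It lies in $(0,1)$ and satisfies*
$$3f\alpha^2=\operatorname{artanh}\alpha,\qquad 6f\alpha<(1-\alpha^2)^{-1}. \tag{5.3}$$
*The maximum value $F(f)$ is smooth in $f$, with $F'=\alpha^3$ and $F''>0$.*

*Proof.* The function is nonpositive for $z\le0$ and positive at $z=1$. On $(0,1)$ its derivative is $z^2(3f-w(z))$, where $w(z)=z^{-2}\operatorname{artanh}z$. The power series of $w$ shows that it is strictly convex, and it tends to infinity at both endpoints. So the derivative has exactly two zeros in $(0,1)$. The larger one is the maximizer, and $w'>0$ there, which gives (5.3). The implicit function theorem gives smoothness and $\alpha'>0$. ∎

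### 5.2 Decomposition into Phases

Fix a compact set $\Theta\subset U$ and a small $\eta\in(0,1/10)$, to be chosen below. Let $\mathcal R=\{r:f_r\ge f_*-\eta\}$. For $r\in\mathcal R$, put $\alpha_r=\alpha(f_r)$, and let $\pi_r$ be the product measure on $\{-1,1\}^N$ with means $\alpha_r\chi_r(u_i)$.

**Proposition 5.2.** *Uniformly over $\theta\in\Theta$ and events $E$,*
$$\psi_N(\theta)=NF(f_*)+O(1),\qquad P_\theta(E)\le C\max_{r\in\mathcal R}\pi_r(E)^c+Ce^{-cN}.$$

*Proof.* By (5.2), we may replace $\theta\cdot H$ by $N\sum_sf_sy_s^3$ at the cost of bounded factors. For $r\in\mathcal R$, put
$$\Omega_r=\Big\{|y_r-\alpha_r|\le\eta,\ \max_{s\ne r}|y_s|\le\eta\Big\}.$$

*Step 1: localization.* Let $\sigma^2=\sum_sy_s^2=K^{-1}\sum_um_u^2$. There are $(K+1)^K=e^{o(N)}$ possible vectors $(m_u)$. Each has probability at most $e^{-K\sum_uI(m_u)}$ under $\mu^{\otimes N}$. This is at most $e^{-NI(\sigma)}$, because $z\mapsto I(\sqrt z)$ is convex. Moreover,
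$$\sum_sf_sy_s^3-I(\sigma)\le\sigma^2\max_sf_s(y_s)_+-I(\sigma)\le f_*\sigma^3-I(\sigma)\le F(f_*).$$

Suppose the left side exceeds $F(f_*)-c$. As $c\downarrow0$, this forces $\sigma$ to be close to $\alpha(f_*)$, and $f_ry_r$ to be close to $f_*\sigma$ for some $r$. Since $f_r\le f_*$ and $y_r\le\sigma$, the differences $f_*-f_r$ and $\sigma-y_r$ are small. Hence so is $\sum_{s\ne r}y_s^2=\sigma^2-y_r^2$.

Thus, for $c=c(\eta)$ small, the configuration lies in some $\Omega_r$. The complement of $\bigcup_{r\in\mathcal R}\Omega_r$ therefore contributes at most $e^{N(F(f_*)-c)+o(N)}$ to the partition function.

*Step 2: change of measure.* Put $w=y_r-\alpha_r$. The first relation in (5.3) gives
$$e^{N\sum_sf_sy_s^3}\,d\mu^{\otimes N}=e^{NF(f_r)}\rho_r\,d\pi_r,\qquad \log\rho_r=Nf_r(3\alpha_rw^2+w^3)+N\sum_{s\ne r}f_sy_s^3.$$
We claim that, for some $q>1$,
$$\mathbb E_{\pi_r}[\rho_r1_{\Omega_r}]\ge c,\qquad \mathbb E_{\pi_r}[\rho_r^q1_{\Omega_r}]\le C. \tag{5.4}$$

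Under $\pi_r$, the variables $\xi_i=x_i-\alpha_r\chi_r(u_i)$ are independent and centered, with variance $1-\alpha_r^2$ and $|\xi_i|\le2$. Their Fourier coefficients are $w$ and $(y_s)_{s\ne r}$. Hoeffding's inequality gives $\pi_r(\Omega_r)\to1$ and $\mathbb E|\log\rho_r|\le C+CNKN^{-3/2}\le C$. This proves the lower bound in (5.4).

For the upper bound, use the strict inequality in (5.3) and Bernstein's inequality. They give $q'>1$ such that, for all small $\eta$,
$$\mathbb E_{\pi_r}\Big[e^{q'Nf_r(3\alpha_r+\eta)w^2};\ |w|\le\eta\Big]\le C.$$
Take $q=(1+q')/2$. By Hölder's inequality, it remains to show for a fixed constant $b$ and small $\eta$ that
$$\mathbb E_{\pi_r}\exp\Big(bN\sum_{s\ne r}\varrho(y_s)\Big)\le C. \tag{5.5}$$
Here $\varrho(z)=|z|^3$ for $|z|\le\eta$, and $\varrho(z)=3\eta^2|z|-2\eta^3$ otherwise. This function is convex and satisfies $\varrho(z)\le\min(|z|^3,3\eta z^2)$.

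The integrand in (5.5) is convex in $\xi$. In the convex order, each $\xi_i$ is dominated by twice a random sign, and hence by $\sqrt{2\pi}\,g_i$ with $g_i$ standard normal. After this replacement the $y_s$ are independent $N(0,2\pi/N)$ variables.

If $6\pi b\eta\le1/4$, the inequality $e^z\le1+ze^z$ bounds each factor of the expectation by
$$1+CN^{-1/2}\,\mathbb E\big[|g_1|^3e^{g_1^2/4}\big].$$
There are fewer than $\sqrt N$ factors. This proves (5.5), and hence (5.4).

*Step 3: summation.* For $r\in\mathcal R$, the difference $F(f_*)-F(f_r)$ is comparable to $(t_r-t_*)^2$. The points $t_r$ form a grid of spacing $N^{-1/2}$. Therefore both the sum and the largest of the terms $e^{NF(f_r)}$ are comparable to $e^{NF(f_*)}$.

Together with Step 1 and (5.4), this gives the formula for $\psi_N$. Hölder's inequality then gives
$$P_\theta(E\cap\Omega_r)\le Ce^{N(F(f_r)-F(f_*))}\pi_r(E)^{1-1/q}.$$
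Summing over $r$ completes the proof. ∎

### 5.3 The Two Estimators

**Proof of Theorem 1.6(i).** In this section write $\psi(\theta)=F(f_*(\theta))$, and let $\Theta\subset U$ be a compact neighborhood of $\theta$. We have $\nabla f_*=(t_*,t_*^2)$ and
$$\nabla^2\psi=F''(f_*)\,(t_*,t_*^2)^{\otimes2}+\frac{F'(f_*)}{2|\theta_2|}\,(1,2t_*)^{\otimes2}.$$
The two vectors are linearly independent, so $\nabla^2\psi$ is positive definite.

By Proposition 5.2, for $|v|\le1$,
$$\log\mathbb E_\theta\, e^{v\cdot(H-N\nabla\psi(\theta))/\sqrt N}=\psi_N(\theta+v/\sqrt N)-\psi_N(\theta)-\sqrt N\,v\cdot\nabla\psi(\theta)\le C.$$
Hence $H(X)=N\nabla\psi(\theta)+O_p(\sqrt N)$.

On the circle $|\theta'-\theta|=M/\sqrt N$, the log-likelihood ratio of $\theta'$ to $\theta$ is therefore at most $M\,O_p(1)-cM^2+C$. For large $M$ this is negative with probability close to one. By strict concavity, the MLE then exists and lies inside the circle.

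For the explicit estimator, note that $\nabla\psi=\alpha(f_*)^3(t_*,t_*^2)$. Put
$$\tilde t=\frac{H_2}{H_1},\qquad \tilde\alpha=\Big(\frac{H_1^2}{NH_2}\Big)^{1/3},\qquad \tilde\theta=\frac{\operatorname{artanh}\tilde\alpha}{3\tilde\alpha^2}\Big(\frac2{\tilde t},-\frac1{\tilde t^{\,2}}\Big).$$
This is a smooth local inverse of $\nabla\psi$ evaluated at $H/N$, so it is $\sqrt N$-consistent. ∎

For part (ii) we use a consequence of the invariance principle [MOO10, Theorem 2.1] and the Carbery–Wright inequality [CW01]. Let $Q$ be a multilinear polynomial of degree at most three in independent standardized variables whose third absolute moments are at most $b$. If $Q$ has variance one and all influences at most $\tau$, then
$$\mathbb P(|Q|\le z)\le C\big(z^{1/3}+b^{1/3}\tau^{1/24}\big). \tag{5.6}$$

**Proof of Theorem 1.6(ii).** By Proposition 5.2, it suffices to prove the assertion under $\pi_r$, uniformly in $r\in\mathcal R$. All estimates below are uniform in $r$. Write $\chi_i=\chi_r(u_i)$. The numbers $t_r$ and $\alpha_r$ are bounded away from zero, and $y_r=\alpha_r+O_p(N^{-1/2})$.

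By (5.1) and Parseval's identity,
$$\partial_iH_a=3t_r^ay_r^2\chi_i+e_i^{(a)},\qquad \|e^{(a)}\|_2^2\le CN\sum_{s\ne r}y_s^4+CN^{-1/2}=O_p(N^{-1/2}). \tag{5.7}$$
Let $\varphi=\varphi_2-t_r\varphi_1$ and $T=H_\varphi=H_2-t_rH_1$. Then $\|\nabla T\|_2=O_p(N^{-1/4})$. Since $\hat\varphi(r)=0$, formula (5.1) also gives
$$\Big|\sum_i\chi_i\,\partial_iT\Big|=6|y_rD_\varphi|\le12. \tag{5.8}$$

Suppose $\theta'$ is a stationary point of $L$ with $|\theta'|\le N^{1/4}/\omega_N$. The function $\tanh$ is odd and 1-Lipschitz. So by (5.7), the fitted conditional means have the form
$$\tanh(\theta'\cdot\partial_iH)=\nu\chi_i+\Delta_i,\qquad |\nu|\le1,\quad\|\Delta\|_2=O_p(1/\omega_N),$$
uniformly over such $\theta'$. The score equation for $H_1$ now reads
$$0=3t_ry_r^2N(y_r-\nu)+O_p(\sqrt N).$$
Hence $\nu=\alpha_r+O_p(N^{-1/2})$.

Put $V=\sum_i\xi_i\,\partial_iT(x)$, which does not depend on $\theta'$. The score equation for $T$ is
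$$0=V+(\alpha_r-\nu)\sum_i\chi_i\,\partial_iT-\sum_i\Delta_i\,\partial_iT.$$
By (5.8), the existence of $\theta'$ thus forces
$$|V|\le O_p(N^{-1/2})+O_p(N^{-1/4}/\omega_N)=o_p(N^{-1/4}). \tag{5.9}$$

We show that (5.9) is unlikely. Since $\partial_iT$ does not involve $x_i$, the variable $V$ is a multilinear polynomial in $\xi$. Its part of degree three is $3T(\xi)$. By orthogonality,
$$\operatorname{Var}V\ge cN^{-3}\sum_{i,j,l\text{ distinct}}\varphi(u_i+u_j+u_l)^2\ge cN^{-1/2}\|\varphi\|_2^2\ge cN^{-1/2}.$$
The last step uses $\|\varphi\|_2^2=K^{-1}\sum_st_s^2(t_s-t_r)^2\ge c$.

The influences of $V$ sum to at most $3\operatorname{Var}V$, and the $K$ sites sharing a label have equal influence. So (5.6) applies to $V/\sqrt{\operatorname{Var}V}$ with $\tau=3/K$. It gives $\pi_r(|V|\le z_NN^{-1/4})\to0$ for every sequence $z_N\to0$. In view of (5.9), the probability that $\theta'$ exists tends to zero. ∎

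## 6. Proofs of Theorems 1.7 and 1.8

### 6.1 An Embedding Lemma

Encoding bits by phases of gadgets is an established technique [Sly10]. So is encoding circuits in Markov random fields [BMV08], and the two are combined in [RV26]. Here we need to transfer energies of size almost $N$ without disturbing the law inside each phase. We do this with cubic polynomials whose gradients vanish at the phases. The same device underlies Kupka's cubic counterexample to Sard's theorem in infinite dimensions [Kup65].

**Lemma 6.1.** *Let $E_0,E_1$ be multilinear polynomials of degree at most two on $\{-1,1\}^G$, whose nonconstant coefficients have total absolute value at most $S$. Suppose that $G^5(S+G^2)\log N=o(N)$, and let $Q_\theta(s)\propto e^{E_0(s)+\theta E_1(s)}$.*

*One can compute in polynomial time statistics $H_0,H_1$ of order at most three on $\{-1,1\}^N$, with row sums bounded by an absolute constant, such that*
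$$\sup_{|\theta|\le2}\|P_\theta-Q_\theta\mathsf K\|_{\rm TV}\to0.$$
*Here $\mathsf K$ is a Markov kernel that depends only on $(G,N)$ and can be sampled in polynomial time. The input $s$ can be read off from the output of $\mathsf K$.*

*Proof.* Extend $s$ to a vector $\bar s$ of length $G'\le G^2$ by appending the products $s_bs_{b'}$ for $b<b'$. Call a sign vector *valid* if it has this form. Up to constants, $E_a(s)=\sum_be_{a,b}\bar s_b$.

Give each of the $G'$ coordinates a block of $n$ spins, where $n$ is the largest odd integer at most $N/G'$. The remaining spins do not interact. Let $z_b$ be twice the mean spin in block $b$, and put $\sigma_b=\operatorname{sign}z_b$ and $d_b=|z_b-\sigma_b|$.

Let $\nu$ be the measure proportional to $e^{\mathcal B}$, where $\mathcal B=\frac{n\log3}8\sum_bz_b^2$. Under $\nu$ the blocks are independent Curie–Weiss models, and $\sigma$ is uniform and independent of $d$.

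The function $\frac{\log3}2m^2-I(m)$ is maximized exactly at $m=\pm1/2$, with negative second derivative there. The bounds
$$\frac{e^{-nI(m)}}{n+1}\le2^{-n}\binom n{n(1+m)/2}\le e^{-nI(m)}$$
therefore give $\mathbb E_\nu e^{cnd_b^2}\le Cn^2$. By Jensen's inequality,
$$\mathbb E_\nu e^{t\|d\|_2^2}\le(Cn^2)^{G't/(cn)}\qquad\text{for }0\le t\le cn. \tag{6.1}$$

Define
$$g(z)=\tfrac12(3z-z^3),\qquad \mathsf P(z_1,z_2,z_3)=z_1z_2z_3-\tfrac12(z_1^2+z_2^2+z_3^2-1).$$
We have $g(\pm1)=\pm1$ and $g'(\pm1)=0$. At sign vectors with product $1$, both $\mathsf P$ and its gradient vanish. At the other sign vectors $\mathsf P=-2$.

With $M=4S+G'+\log N$, put
$$H_1=\sum_be_{1,b}\,g(z_b),\qquad H_0=\mathcal B+\sum_be_{0,b}\,g(z_b)+M\sum_{b<b'}\mathsf P(z_b,z_{b'},z_{bb'}).$$
After reducing by $x_i^2=1$ and dropping constants, these are statistics of order at most three. Their row sums are at most $C+CGM/n\le C$.

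Let $U_\theta=H_0+\theta H_1-\mathcal B$ and $t=CGM$. Taylor's formula gives
$$\Big|U_\theta-\sum_b(e_{0,b}+\theta e_{1,b})\sigma_b\Big|\le t\|d\|_2^2\qquad\text{if }\sigma\text{ is valid},$$
$$U_\theta\le2S-M+t\|d\|_2^2\qquad\text{otherwise}.$$
The second bound uses $-2+Cz\le-1+C^2z^2/4$ for each violated triple.

By hypothesis $G't\log n=o(n)$, so (6.1) gives $\mathbb E_\nu e^{t\|d\|_2^2}\to1$. On valid configurations, we may therefore replace $e^{U_\theta}$ by $e^{E_0(s)+\theta E_1(s)}$ with relative $L^1(\nu)$ error $o(1)$. The invalid configurations have relative mass at most $C2^{G'}e^{4S-M}\le C/N$.

This proves the lemma with $\mathsf K(s,\cdot)=\nu(\,\cdot\mid\sigma=\bar s)$. To sample from this kernel, draw each block sum and then arrange the spins of the block uniformly. Rounding all real numbers to $O(\log N)$ bits adds only $o(1)$ to the error. ∎

### 6.2 Proof of Theorem 1.7

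We use Naor's commitment scheme [Nao91], which exists under our assumption by [HILL99]. For a security parameter $\kappa$, it is a polynomial-time function $\mathrm{Com}_\rho(w;z)$. Its arguments are a public random string $\rho$, a message $w$ of at most $\kappa$ bits, and a random opening $z$. It has two properties.

- *Binding.* For all but an $o(1)$ fraction of strings $\rho$, the value $\mathrm{Com}_\rho(w;z)$ determines $w$.
- *Hiding.* Given $\rho$, polynomial-size circuits distinguish commitments to two different messages with negligible advantage.

The idea is to let a register $j$ settle near $D\theta+c_0$, where $c_0$ is a secret shift. The energy $c_0j$ is split into additively masked shares, as in private computation protocols [FKN94]. A configuration then reveals its own energy, but not the slope $c_0$.

**The instance.** Put $D=\lceil5N^{1/2-\varepsilon}\rceil$ and $\kappa=\lfloor N^{\varepsilon'}\rfloor$, with $\varepsilon'>0$ chosen below. Let $\ell$ be the least integer with $2^\ell>(\kappa+3)D$, and put $R=\kappa^22^\ell D$.

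Draw $c_0$ uniformly from $\{D+1,\dots,\kappa D\}$, and $a_1,\dots,a_\ell$ independently and uniformly from $\{0,\dots,R-1\}$. For $l\le\ell$ and $b\in\{0,1\}$, set
$$w_{l,b}=a_l+b\,2^{l-1}c_0,\qquad C_{l,b}=\mathrm{Com}_\rho(w_{l,b};z_{l,b}),$$
with independent uniform openings $z_{l,b}$.

Consider a circuit with three groups of inputs: the bits $j_1,\dots,j_\ell$ of an integer $j=\sum_lj_l2^{l-1}$, integers $w_1,\dots,w_\ell$ of $\lceil\log_2 2R\rceil$ bits each, and openings $z_1,\dots,z_\ell$. It accepts when $\mathrm{Com}_\rho(w_l;z_l)=C_{l,j_l}$ for every $l$. Let $s\in\{0,1\}^G$ list all its wires.

Let $\mathrm{pen}(s)$ be the sum of the following terms:

- $s_1s_2-2s_3(s_1+s_2)+3s_3$ for each AND gate with inputs $s_1,s_2$ and output $s_3$;
- $(s_1+s_2-1)^2$ for each NOT gate with input $s_1$ and output $s_2$;
- $1-s_{\rm out}$ for the output wire.

This is a nonnegative integer-valued quadratic polynomial, and it vanishes exactly on accepting computations.

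Let $Z$ be the total length of $z_1,\dots,z_\ell$, and put $M_0=\kappa Z$. Define
$$E_0=M_0\Big(\sum_lw_l-\frac{j^2}2\Big)-M_1\,\mathrm{pen}(s),\qquad E_1=M_0Dj.$$
Here $M_1=4S_0+G+\log N$, where $S_0$ is the total absolute value of the coefficients of $E_0$ and $E_1$ apart from the penalty. For $|\theta|\le2$, this choice gives $Q_\theta(\mathrm{pen}>0)\le1/N$.

There is a constant $C\geq1$, depending only on the commitment scheme, such that $G\le\kappa^C$ and $S\le D^2\kappa^C$ for large $N$. Taking $\varepsilon'=\varepsilon/(8C)$ makes the hypothesis of Lemma 6.1 hold. We output the resulting $H_0$ and $H_1$. They are computed in polynomial time from $\rho$ and the commitments alone.

**The law of the register.** Suppose that $\rho$ is binding and $\theta\in[-1,2]$. Put $x=D\theta+c_0$, so that $x\in[0,2^\ell-1]$. On accepting computations we have $\sum_lw_l=\sum_la_l+c_0j$. Conditionally on acceptance, the law of $j$ is therefore proportional to
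$$n_j\exp\big(-M_0(j-x)^2/2\big),$$
where $n_j\in[1,2^Z]$ counts the admissible openings. Since $M_0=\kappa Z$, the following hold uniformly with probability $1-o(1)$:

- (R1) $|j-x|\le2$;
- (R2) if $x$ is at distance at least $\kappa^{-1/2}$ from $\mathbb Z+\frac12$, then $j$ is the integer nearest to $x$.

Indeed, let $j_0$ be the nearest integer. The difference $(j-x)^2-(j_0-x)^2$ is at least $|j-j_0|$ when $|j-j_0|\ge2$. In the situation of (R2), it is at least $2\kappa^{-1/2}|j-j_0|$ for all $j$.

**Proof of (i).** The register can be read from $X$. By (R1) and Lemma 6.1, $\|P_\theta-P_{\theta\pm5/D}\|_{\rm TV}\to1$ uniformly over $\theta\in[0,1]$. For any two laws,
$$P_\theta(dP_{\theta'}\ge dP_\theta)\le1-\|P_\theta-P_{\theta'}\|_{\rm TV}.$$
So, with probability tending to one, the likelihood at $\theta$ exceeds the likelihood at both points $\theta\pm5/D$. Strict concavity of the log-likelihood gives $|\hat\theta_{\rm ML}-\theta|\le5/D\le N^{-1/2+\varepsilon}$.

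**Proof of (ii).** We modify the joint law of $\theta$ and the estimator's input in four steps. Each step changes $\mathbb P(|\tilde\theta-\theta|\le\eta)$ by $o(1)$. Write $[D\theta]$ for the integer nearest to $D\theta$.

1. By Lemma 6.1 and (R2), we may generate $X$ by applying $\mathsf K$ to an accepting computation with $j=c_0+[D\theta]$. Its shares are $w_l=w_{l,j_l}$, and its openings are independent and uniform among the admissible ones. The original openings $z_{l,j_l}$ have exactly this conditional law, given $\theta$, $\rho$, the messages and the commitments. So we may use them. The estimator's input is now an efficient randomized function of
$$\big(\rho,\ (C_{l,b})_{l,b},\ j,\ (w_{l,j_l},z_{l,j_l})_l\big).$$

2. Replace the $\ell$ unopened commitments $C_{l,1-j_l}$ by commitments to zero, one at a time. Conditionally on $\theta$, $c_0$ and $(a_l)$, the hiding property shows that each replacement has negligible effect. Here we use that $N$ is polynomial in $\kappa$.

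3. Replace each $w_{l,j_l}=a_l+j_l2^{l-1}c_0$ by $a_l$, both in the opening and in its commitment. Conditionally on $(\theta,c_0)$, the total variation cost is at most $2^\ell\kappa D/R=1/\kappa$.

4. Now $c_0$ enters only through $j=c_0+[D\theta]$. Replace this value by $j=c_0$. The total variation cost is at most $1/(\kappa-1)$.

After these steps the input is independent of $\theta$. The estimator then succeeds with probability at most $2\eta$. ∎

### 6.3 Proof of Theorem 1.8

For a quadratic polynomial the trapezoid rule is exact:
$$H_1(x)-H_1(x')=\tfrac12(x-x')\cdot\big(\nabla H_1(x)+\nabla H_1(x')\big).$$
Hence, on the set $E=\{J\le\lambda\}$, the statistic $H_1$ ranges over an interval of length at most $2\sqrt{N\lambda}$. This is the step that fails for the cubic polynomial $g$ of Lemma 6.1.

If $E$ has positive probability, the laws $P_\theta(\cdot\mid E)$ form an exponential family, and
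$$\int_0^1\operatorname{Var}_\theta(H_1\mid E)\,d\theta=\mathbb E_1[H_1\mid E]-\mathbb E_0[H_1\mid E]\le2\sqrt{N\lambda}.$$
Lemma 3.2 and the Cauchy–Schwarz inequality give, for every estimator $\tilde\theta$,
$$\mathbb P\big(J(X)\le\lambda,\ |\tilde\theta-\theta|\le r\big)\le2r\big(1+\sqrt2\,(N\lambda)^{1/4}\big).$$

Take $r=M\delta_N$ and $\lambda=N^{-1}(M^2\delta_N)^{-4}$. Then
$$\mathbb P(J(X)\le\lambda)\le\mathbb P(|\tilde\theta-\theta|>M\delta_N)+2M\delta_N+2\sqrt2/M.$$
The upper limit of the right side tends to zero as $M\to\infty$.

Finally, apply Lemma 3.1 with radius $M\sqrt N/\lambda=M^9N^{3/2}\delta_N^4$, which is at most one for large $N$. On $\{J>\lambda\}$, the MPLE has error at most this radius, except with probability $C/M^2$. ∎

## References

[Bes75] J. Besag. Statistical analysis of non-lattice data. *The Statistician* 24 (1975).

[BDM23] S. Bhattacharya, N. Deb and S. Mukherjee. Gibbs measures with multilinear forms. arXiv:2307.14600.

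[BM18] B. B. Bhattacharya and S. Mukherjee. Inference in Ising models. *Bernoulli* 24 (2018).

[BMV08] A. Bogdanov, E. Mossel and S. Vadhan. The complexity of distinguishing Markov random fields. *RANDOM* (2008).

[Cha07] S. Chatterjee. Estimation in spin glasses: a first step. *Ann. Statist.* 35 (2007).

[CSW24] W.-K. Chen, A. Sen and Q. Wu. Joint parameter estimations for spin glasses. Preprint (2024).

[CW01] A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* 8 (2001).

[DDDK21] Y. Dagan, C. Daskalakis, N. Dikkala and A. V. Kandiros. Learning Ising models from one or multiple samples. *STOC* (2021).

[DDP19] C. Daskalakis, N. Dikkala and I. Panageas. Regression from dependent observations. *STOC* (2019).

[Deb25] N. Deb. Pivotal CLTs for pseudolikelihood via conditional centering in dependent random fields. arXiv:2510.04972.

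[DZ98] A. Dembo and O. Zeitouni. *Large Deviations Techniques and Applications*, 2nd ed. Springer (1998).

[FKN94] U. Feige, J. Kilian and M. Naor. A minimal model for secure computation. *STOC* (1994).

[GM20] P. Ghosal and S. Mukherjee. Joint estimation of parameters in Ising model. *Ann. Statist.* 48 (2020).

[HILL99] J. Håstad, R. Impagliazzo, L. Levin and M. Luby. A pseudorandom generator from any one-way function. *SIAM J. Comput.* 28 (1999).

[KHR23] F. Koehler, A. Heckett and A. Risteski. Statistical efficiency of score matching: the view from isoperimetry. arXiv:2210.00726.

[Kup65] I. Kupka. Counterexample to the Morse–Sard theorem in the case of infinite-dimensional manifolds. *Proc. Amer. Math. Soc.* 16 (1965).

[MBCB26] S. Mukherjee, S. Bhowal, A. Chatterjee and B. B. Bhattacharya. Ising models on inhomogeneous random graphs: inference, local asymptotic minimaxity, and limit of experiments. arXiv:2606.07065.

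[MMK26] S. Mukherjee, S. Mukherjee and S. Karmakar. Joint estimation in Potts model. arXiv:2604.04638.

[Mon15] A. Montanari. Computational implications of reducing data to sufficient statistics. arXiv:1409.3821.

[MOO10] E. Mossel, R. O'Donnell and K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. *Ann. of Math.* 171 (2010).

[MSW26] S. Mukherjee, A. Sen and Q. Wu. Joint parameters estimation in cubic tensor model. arXiv:2607.29619.

[Nao91] M. Naor. Bit commitment using pseudorandomness. *J. Cryptology* 4 (1991).

[RV26] A. Risteski and T.-D. Vuong. A computational phase transition for learning-to-sample from Ising models. arXiv:2605.24752.

[Sht87] Yu. M. Shtarkov. Universal sequential coding of single messages. *Probl. Inf. Transm.* 23 (1987).

[Sly10] A. Sly. Computational transition at the uniqueness threshold. *FOCS* (2010).

[Sma65] S. Smale. An infinite dimensional version of Sard's theorem. *Amer. J. Math.* 87 (1965).
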